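\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\grp}{grp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Areas of triangles and the Dixmier-Douady class]{Areas of triangles and the Dixmier-Douady class of flat symplectic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maruyama proved that an explicit three-cocycle on the symplectomorphism group of a one-connected integral symplectic manifold represents minus the universal Dixmier-Douady class of flat symplectic fibrations. We derive this theorem directly from the definition of the class, using Stokes' theorem on a triangle and no spectral sequences.
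\end{abstract}

\maketitle

\section{Introduction}

Ismagilov, Losik, and Michor \cite{ILM} obtained a two-cocycle on the symplectomorphism group of an exact symplectic manifold $(X,d\eta)$ with $H^1(X;\RR)=0$ by integrating $g^*\eta-\eta$ along paths. Maruyama \cite{M1} found the following analogue in degree three.

Throughout, $(X,\omega)$ is a connected and simply connected symplectic manifold, not necessarily compact, and $G=\Symp(X,\omega)$. We assume that $[\omega]$ is integral and fix a $\ZZ$-valued singular two-cocycle $w$ representing it. Choose a point $x_0$ and, for each $x\in X$, a path $\sigma(x)$ from $x_0$ to $x$. Write $\sigma_g=\sigma(gx_0)$ for $g\in G$, and choose integral two-chains $\Delta(g,h)$ with
\begin{equation}\label{eq:triangle}
  \partial\Delta(g,h)=\sigma_g+g\sigma_h-\sigma_{gh}.
\end{equation}
Maruyama's cocycle $c=c_{x_0,\sigma,w}$ is
\[
  c(f,g,h)=\int_{\Delta(g,h)}(f^*w-w)\in\ZZ,
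\]
where the integral sign also denotes evaluation of a cochain on a chain.

A fiber bundle with fiber $X$ and structure group $G$ is called a \emph{symplectic fibration}. Its \emph{Dixmier-Douady class} is the obstruction to lifting the structure group to the quantomorphism group (Definition \ref{def:DD}). Let $D\in H^3(BG;\ZZ)$ be the class of the universal fibration. Let $G^\delta$ denote $G$ made discrete, and let $\iota\colon BG^\delta\to BG$ be the natural map. We give a short proof of the main theorem of \cite{M1}.

\begin{theorem}[{\cite[Theorem 1.1]{M1}}]\label{thm:main}
Put $D^\delta=\iota^*D$. For all choices of $x_0$, $\sigma$, and $w$,
\[
  [c_{x_0,\sigma,w}]=-D^\delta
  \quad\text{in } H^3_{\grp}(G;\ZZ)\cong H^3(BG^\delta;\ZZ).
\]
\end{theorem}

The proof rests on the real two-cochain
\begin{equation}\label{eq:r}
  r(g,h)=\int_{\Delta(g,h)}(\omega-w).
\end{equation}
Its coboundary is $c$, because $\omega-w$ vanishes on cycles. Modulo $\ZZ$, the number $-r(g,h)$ is the holonomy around the triangle, and so it measures the failure of suitable lifts of $g$ and $h$ to multiply correctly. Substituting these two facts into the definition of the Dixmier-Douady class of a flat fibration gives the cocycle $-c$ itself.

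The proof in \cite{M1} starts from the transgression theorem of Carey, Crowley, and Murray \cite{CCM}. It maps the universal fibration to a fibration of classifying spaces, compares two Serre and two Hochschild-Serre spectral sequences, and reaches $c$ through an auxiliary $S^1$-valued two-cocycle. The same method is used for homeomorphism groups in \cite{M2}. Our argument needs none of these steps. Besides standard facts on cohomology and connections, it quotes only Kostant's extension, which is needed to define $D$.

The ingredients have precedents. The idea of linking $c$ to Kostant's extension by the connecting map of $\ZZ\to\RR\to S^1$ is Maruyama's, and Lemmas \ref{lem:coboundary} and \ref{lem:lifts} are cochain-level replacements for \cite[Theorems 3.6 and 5.1]{M1}. Areas of triangles are a classical source of group cocycles \cite{DG}; for their relation to connection-preserving automorphisms in the exact case, see \cite[Sections 3 and 4.2]{ILM}. Describing lifts by parallel transport is standard in prequantization \cite{K,Bry}, and \v{C}ech cocycles are built by filling in simplices in \cite{BM}. Neeb, Wagemann, and Wockel note in \cite[Section 2]{NWW} that the lifting obstruction for a discrete structure group is a connecting map in group cohomology. The contribution of this note is the observation that the single cochain \eqref{eq:r} carries out the whole comparison.

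Section \ref{sec:prelim} fixes conventions. Sections \ref{sec:cocycles} and \ref{sec:prequantum} establish the two properties of $r$, and Subsection \ref{subsec:proof} completes the proof. The rest is not used for Theorem \ref{thm:main}. Subsection \ref{subsec:transgression} treats the alternative description of $D^\delta$ as a transgression and records a sign discrepancy with \cite[Proposition 6.1]{M1}. Section \ref{sec:example} shows that the sign matters.

\section{Preliminaries}\label{sec:prelim}

We use inhomogeneous group cochains with trivial coefficients. Thus, for a two-cochain $b$,
\[
  \delta b(f,g,h)=b(g,h)-b(fg,h)+b(f,gh)-b(f,g).
\]
We recall how a group cocycle gives a \v{C}ech cocycle on $BG^\delta$.

Realize $BG^\delta$ as a simplicial complex $B$ with totally ordered vertices, and let $U_i$ be the open star of the vertex $i$. The nerve of $\{U_i\}$ is $B$. As usual, we identify integral \v{C}ech cochains of this cover, indexed by increasing tuples, with simplicial cochains. The group $G$ acts on the universal cover $\widetilde B$ from the left, and the universal flat symplectic fibration is
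\[
  E^\delta=(\widetilde B\times X)/G\longrightarrow B.
\]
It is the pullback by $\iota$ of the universal symplectic fibration.

Choose a lift $v_i\in\widetilde B$ of each vertex $i$, and let $s_i\colon U_i\to\widetilde B$ be the section through $v_i$. A nonempty intersection $U_i\cap U_j$ is connected, so on it $s_i=g_{ij}s_j$ for a constant $g_{ij}\in G$. The trivializations $\phi_i(b,x)=[s_i(b),x]$ satisfy $\phi_j(b,x)=\phi_i(b,g_{ij}x)$. Hence the $g_{ij}$ are transition functions of $E^\delta$, with $g_{ij}g_{jk}=g_{ik}$ on triple intersections.

\begin{lemma}\label{lem:cech}
The canonical isomorphism $H^3_{\grp}(G;\ZZ)\cong H^3(B;\ZZ)$ takes the class of a group cocycle $z$ to the class of the \v{C}ech cocycle $z(g_{ij},g_{jk},g_{kl})$.
\end{lemma}

\begin{proof}
The isomorphism is induced by any equivariant, augmentation-preserving chain map from the simplicial chains of $\widetilde B$ to the standard resolution of $G$ \cite[Chapter I]{Bro}. Replacing each vertex $gv_i$ by $g$ defines such a map. The simplex $(i,j,k,l)$ lifts to $(v_i,g_{ij}v_j,g_{ik}v_k,g_{il}v_l)$, which is sent to $(1,g_{ij},g_{ik},g_{il})=[g_{ij}|g_{jk}|g_{kl}]$.
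\end{proof}

\section{Cocycles}\label{sec:cocycles}

We take paths and chains to be smooth; Remark \ref{rem:continuous} covers continuous ones. Since $\omega$, $w$, and $f^*w$ agree on two-cycles, neither $c$ nor $r$ depends on the choice of $\Delta(g,h)$ subject to \eqref{eq:triangle}.

\begin{lemma}\label{lem:coboundary}
We have $\delta r=c$. In particular, $c$ is a cocycle.
\end{lemma}

\begin{proof}
The chain
\[
  Z(f,g,h)=f\Delta(g,h)-\Delta(fg,h)+\Delta(f,gh)-\Delta(f,g)
\]
is a cycle, since its boundary is
\begin{equation}\label{eq:cancel}
\begin{split}
  &(f\sigma_g+fg\sigma_h-f\sigma_{gh})-(\sigma_{fg}+fg\sigma_h-\sigma_{fgh})\\
  &\qquad+(\sigma_f+f\sigma_{gh}-\sigma_{fgh})-(\sigma_f+f\sigma_g-\sigma_{fg})=0.
\end{split}
\end{equation}
Put $u=\omega-w$. Then $f^*u-u=-(f^*w-w)$ because $f^*\omega=\omega$, and therefore
\[
  0=\int_{Z(f,g,h)}u
   =\delta r(f,g,h)+\int_{\Delta(g,h)}(f^*u-u)
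   =(\delta r-c)(f,g,h).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:continuous}
Suppose that $w$ is defined on continuous chains and that the paths $\sigma(x)$ are only continuous. With $b(g,h)=\int_{\Delta(g,h)}w$ we have $\int_Zw=c+\delta b$, so the cycles $Z$ determine $[c]$. Take smooth choices $\sigma'$, $\Delta'$ and two-chains $S_g$ with $\partial S_g=\sigma_g-\sigma'_g$. We may compute $c$ using
\[
  \Delta(g,h)=\Delta'(g,h)+S_g+gS_h-S_{gh}.
\]
The cancellation \eqref{eq:cancel}, with $S$ in place of $\sigma$, gives $Z=Z'$. Thus $\sigma$ and $\sigma'$ give the same class, and it suffices to treat smooth paths.
\end{remark}

\section{Prequantum extension}\label{sec:prequantum}

Let $S^1=\RR/\ZZ$. As in \cite{M1}, let $p\colon P\to X$ be a principal $S^1$-bundle with a connection form $\theta$ such that $d\theta=p^*\omega$. The \emph{quantomorphism group} $Q$ consists of the $S^1$-equivariant diffeomorphisms of $P$ that preserve $\theta$. By Kostant's theorem \cite{K}, every element of $G$ lifts to $Q$, uniquely up to the action of $S^1$. That is, there is a central extension
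\[
  0\to S^1\to Q\to G\to 1.
\]

Write $T_\gamma$ for parallel transport along a path $\gamma$. It commutes with the $S^1$-action. If $\varphi\in Q$ covers $g$, then $\varphi$ preserves horizontal paths, so $\varphi T_\gamma=T_{g\gamma}\varphi$. Fix $y_0\in p^{-1}(x_0)$, and let $\widehat g\in Q$ be the unique lift of $g$ with
\[
  \widehat g(y_0)=T_{\sigma_g}(y_0).
\]

\begin{lemma}\label{lem:lifts}
For all $g,h\in G$, the element $\widehat g\,\widehat h\,(\widehat{gh})^{-1}$ of $S^1$ is $-r(g,h)$ modulo $\ZZ$.
\end{lemma}

\begin{proof}
By simple connectivity and smooth approximation, we may take $\Delta=\Delta(g,h)$ to be a single smooth triangle with edges $\sigma_g$, $g\sigma_h$, and $\sigma_{gh}$. Pull $P$ back to this triangle and trivialize it. Then $\theta=dt+\eta$, where $t$ is the fiber coordinate and $d\eta$ is the pullback of $\omega$. Horizontal paths satisfy $dt=-\eta$, so the holonomy around the boundary is $-\int_{\partial\Delta}\eta=-\int_\Delta\omega$. Since $w$ takes integer values, this equals $-r(g,h)$ modulo $\ZZ$. Hence
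\begin{align*}
  \widehat g\,\widehat h(y_0)
  &=\widehat g\,T_{\sigma_h}(y_0)=T_{g\sigma_h}T_{\sigma_g}(y_0)\\
  &=T_{\sigma_{gh}}(y_0)\cdot(-r(g,h))=\widehat{gh}(y_0)\cdot(-r(g,h)).
\end{align*}
The two lifts $\widehat g\,\widehat h$ and $\widehat{gh}$ of $gh$ differ by an element of $S^1$, and this equation identifies it.
\end{proof}

\section{The Dixmier-Douady class and the group three-cocycle}

\subsection{The lifting obstruction}\label{subsec:proof}

For the definition of the Dixmier-Douady class, \cite[Section 6]{M1} refers to \cite{Bry} and \cite{SS}. Applied to the extension $Q$, it reads as follows (see \cite[Chapter 4]{Bry} and \cite[Section 2.1]{SS}).

\begin{definition}\label{def:DD}
Let $E$ be a symplectic fibration over a paracompact base, with transition functions satisfying $g_{ij}g_{jk}=g_{ik}$. After refining the cover if necessary, choose continuous lifts $q_{ij}$ of $g_{ij}$ to $Q$ and continuous real functions $t_{ijk}$ such that
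\[
  q_{ij}q_{jk}q_{ik}^{-1}=t_{ijk}\bmod\ZZ.
\]
The \emph{Dixmier-Douady class} $D(E)$ is the class of the integral \v{C}ech cocycle
\[
  t_{jkl}-t_{ikl}+t_{ijl}-t_{ijk}.
\]
\end{definition}

This is a characteristic class: it is independent of the choices and commutes with pullback. In particular, $D^\delta=D(E^\delta)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The transition functions $g_{ij}$ of $E^\delta$ are constant. By Lemma \ref{lem:lifts}, we may use the constant functions
\[
  q_{ij}=\widehat{g_{ij}},\qquad t_{ijk}=-r(g_{ij},g_{jk})
\]
in Definition \ref{def:DD}. By Lemma \ref{lem:coboundary}, the resulting cocycle is
\[
  t_{jkl}-t_{ikl}+t_{ijl}-t_{ijk}
  =-\delta r(g_{ij},g_{jk},g_{kl})
  =-c(g_{ij},g_{jk},g_{kl}).
\]
By Lemma \ref{lem:cech}, its class is $-[c]$.
\end{proof}

\subsection{The transgression}\label{subsec:transgression}

In \cite{M1,M2} the Dixmier-Douady class is also described as a transgression of $[w]$. For readers who take this as the definition, we compare it with $c$ by an independent computation.

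The class $[w]$ is $G$-invariant and $H^1(X;\ZZ)=0$, so $[w]$ is transgressive in $\pi\colon E^\delta\to B$. This means that $w$ extends from a fiber to an integral cochain $W$ on $E^\delta$ with $W\circ\partial=\pi^*z$ for a cocycle $z$ on $B$. The transgression is then $d_3^{0,2}[w]=[z]$, as in \cite[Proposition 3.1]{CCM}. An analogue of the following statement for classes of degree one is due to Gal and K\k{e}dra \cite[Section 5]{GK}.

\begin{proposition}\label{prop:transgression}
For the fibration $E^\delta$, we have $d_3^{0,2}[w]=-[c]$.
\end{proposition}

\begin{proof}
Let $F$ be the bar resolution of $G$. By the Eilenberg-Zilber theorem, we may replace the chains of $E^\delta$ by the coinvariants $(F\otimes C_*(X))_G$, with
\[
  \partial(a\otimes x)=\partial a\otimes x+(-1)^{\deg a}a\otimes\partial x
\]
(see \cite[Section VII.7]{Bro}). The inclusion of the fiber becomes $x\mapsto[\,]\otimes x$, and $\pi$ is induced by the augmentation of $C_*(X)$. Put
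\begin{align*}
  L(g,h)&=[g|h]\otimes ghx_0+[g]\otimes g\sigma_h,\\
  N&=[f|g|h]\otimes fghx_0+[f|g]\otimes fg\sigma_h+[f]\otimes f\Delta(g,h).
\end{align*}
Then $\pi_*N=[f|g|h]$. Expanding with \eqref{eq:triangle} and $fa\otimes fx=a\otimes x$ gives
\begin{align*}
  \partial N={}&L(g,h)-L(fg,h)+L(f,gh)-L(f,g)\\
  &-[\,]\otimes\bigl(f\Delta(g,h)-\Delta(g,h)\bigr).
\end{align*}
Evaluating $W$ on both sides yields $z=\delta(W\circ L)-c$.
\end{proof}

\begin{remark}\label{rem:sign}
With $d\theta=p^*\omega$ and Definition \ref{def:DD}, Theorem \ref{thm:main} holds with exactly the sign stated in \cite{M1}, and $D^\delta=d_3^{0,2}[w]$. The class $D$ changes sign if one inverts the transition functions in the defining formula, as in \cite[Section 4.2]{CCM}, or takes curvature $-\omega$, as in \cite{SS}. The formula $D=-d_3^{0,2}[w]$ of \cite[Proposition 6.1]{M1} belongs to that opposite normalization. If it is adopted as the definition, with the transgression as above, then Proposition \ref{prop:transgression} shows that the theorem must read $[c]=D^\delta$. Thus not all the intermediate signs in \cite{M1} can be retained. For instance, the proof of Theorem 3.6 there treats $\sigma_{gh}-\sigma_g-g\sigma_h$ as $\partial\Delta(g,h)$, whereas it is $-\partial\Delta(g,h)$.
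\end{remark}

\section{Example}\label{sec:example}

The cochain $r$ also recovers the non-vanishing result \cite[Theorem 7.1]{M1}.

\begin{proposition}
Let $X=\mathbb{C}P^n$, $n\geq1$, with the Fubini-Study form of area one on a line. If $k[c]=0$ for an integer $k$, then $n+1$ divides $k$. In particular, $[c]\neq0$, and $[c]\neq-[c]$ when $n\geq2$.
\end{proposition}

\begin{proof}
Here $P=S^{2n+1}$ and $U(n+1)\subset Q$. Let $\zeta=e^{2\pi i/(n+1)}$. The unitary maps $e_j\mapsto\zeta^je_j$ and $e_j\mapsto e_{j+1}$, with indices modulo $n+1$, have commutator $\zeta$. Their images $g,h\in G$ generate a finite abelian group $K$. The commutator of lifts of $g$ and $h$ does not depend on the lifts, so Lemma \ref{lem:lifts} gives
\[
  r(h,g)-r(g,h)\equiv\frac1{n+1}\pmod{\ZZ}.
\]
Suppose that $kc=\delta b$ for an integral cochain $b$. By Lemma \ref{lem:coboundary}, $kr-b$ is a real two-cocycle. Its restriction to $K$ is a coboundary because $K$ is finite, and is therefore symmetric because $K$ is abelian. Hence $k/(n+1)\in\ZZ$.
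\end{proof}

\end{document}
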